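# Block-modified random matrices without the unitarity condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applying a linear map to the blocks of a large unitarily invariant random matrix changes its limiting eigenvalue distribution. Arizmendi, Nechita and Vargas computed the new distribution when the Choi matrix of the map satisfies a unitarity condition. We compute it for every Hermiticity-preserving map, and we determine exactly when their formula remains true. For an arbitrary compactly supported initial law, we find the atoms of the modified law and the optimal regularity of its density. As an application, no fixed positive map has a better entanglement threshold for Wishart matrices than the transposition. The analogous statement for random projections is false.

## 1. Introduction

Let $X_d\in M_d\otimes M_m$ be self-adjoint, unitarily invariant random matrices which converge in distribution, as $d\to\infty$, to a compactly supported measure $\mu$. Let $\varphi:M_m\to M_n$ be a fixed Hermiticity-preserving linear map. We study the limiting eigenvalue distribution $\mu^\varphi$ of
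$$X_d^\varphi=[\mathrm{id}_d\otimes\varphi](X_d).$$
Write $C=\sum_{i,j}\varphi(E_{ij})\otimes E_{ij}$ for the Choi matrix, and $\operatorname{Tr}_m:M_n\otimes M_m\to M_n$ for the partial trace. The *unitarity condition* (UC) asks that $\operatorname{Tr}_mP$ be scalar for every spectral projection $P$ of $C$. The main theorem of Arizmendi, Nechita and Vargas [ANV, Theorem 5.1] says that, under (UC),
$$R_{\mu^\varphi}(z)=\frac1n\operatorname{Tr}\big[C\,R_\mu(zC/m)\big]. \tag{1.1}$$
Thus $\mu^\varphi$ is a free convolution of powers of dilations of $\mu$. (The arXiv version has $n$ in place of $m$ inside $R_\mu$. The partial trace of a GUE matrix shows that $m$ is the right normalization.)

The question comes from entanglement detection, where one asks whether $X_d^\varphi\ge0$ for a positive map $\varphi$. The transposition was treated in [Au, BN1, MP], and further maps acting on Wishart matrices in [BN2]. Nechita [Ne] upgraded (1.1) to strong convergence, still under (UC). A general positive map does not satisfy (UC), and for such maps [ANV] provides a numerical procedure.

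We obtain the following results.

- **A formula for every map** (Theorem 3.1). The measure $\mu^\varphi$ is the law of
$$\frac1m\sum_{g\in\mathbb Z_m^2}W_gCW_g^*\otimes x_g,$$
where the $W_g$ are the Weyl operators of $\mathbb C^m$ and the $x_g$ are free with law $\mu$. Its Cauchy transform is given by one fixed point equation.
- **The exact range of (1.1)** (Theorem 4.1). The formula holds for a pair $(\mu,\varphi)$ if and only if $\operatorname{Tr}_mC^j$ is scalar whenever the $j$-th free cumulant of $\mu$ is nonzero. In particular, its validity for one Marchenko–Pastur law forces (UC).
- **Atoms and optimal regularity** (Theorems 6.1 and 6.3). The atoms are given by a maximum over subspaces. Remove from $\varphi$ the direct summands which are multiples of the identity map. Then, outside a finite set, $\mu^\varphi$ has a density whose *cube is locally Lipschitz*, and which is real analytic where it is positive. No regularity of $\mu$ is assumed, and the exponent $3$ is optimal.
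- **Positive maps** (Section 7). For a class of laws containing all free Poisson laws, the transposition gives the lowest spectral edge among all unital positive maps. This does not extend to every $\mu$.

Scalar free convolutions have a well developed regularity theory [Bi, Be, AHK], and the estimate on the cube of the density goes back to Biane's work on convolution with a semicircle. For matrix coefficients and *semicircular* variables, $1/3$-Hölder continuity is known under a flatness assumption [AEK], and analyticity outside a finite set follows from algebraicity [SS, Ka]. Algebraicity is not available for general $\mu$. Atoms of matrices in free variables were studied in [BBL, ACSY], and our formula for them is close to the trace identities of [BBL].

Our method is to reduce the spectral problem to a pair of unitaries which are free over a matrix algebra, in the manner of the secular equation of a quantum graph [KS]. We control their subordination function with a determinant identity and a stability condition on subspaces. The identity is an analogue of the formula of [BBGSS] for trees, and the inequality drawn from it resembles the entropy inequalities of [BS]. The use of stability follows Kempf and Ness [KN]; see [MaS] for the related link between determinants and capacity.

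Section 2 collects the background. Sections 3 and 4 contain the general formula and the converse to (1.1). Section 5 treats pairs of free unitaries, and Section 6 applies the results to $\mu^\varphi$. Positive maps are discussed in Section 7.

## 2. Operator-valued free probability

### 2.1. The limiting model

Let $(\mathcal A,\tau)$ be the tracial von Neumann free product of $\mathcal A_1=L^\infty(\mu)$ and $\mathcal A_2=M_m$, and let $x\in\mathcal A_1$ be the identity function. Write $\mathcal A=M_m\otimes\mathcal A_0$ and $x=\sum E_{ij}\otimes x_{ij}$. By asymptotic freeness [ANV, Section 2], $\mu^\varphi$ is the law of
$$x^\varphi=\sum_{i,j}\varphi(E_{ij})\otimes x_{ij}$$
with respect to $\operatorname{tr}\otimes\tau$, where $\operatorname{tr}$ denotes the normalized trace.

### 2.2. Cumulants and transforms

We use the following facts from [NS, MiS]. Let $\kappa_l$ be the free cumulants of $\mu$, so that $R_\mu(z)=\sum_{l\ge1}\kappa_lz^{l-1}$. Then
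$$\kappa_l(x_{i_1j_1},\dots,x_{i_lj_l})=m^{1-l}\kappa_l\,\delta_{j_1i_2}\delta_{j_2i_3}\cdots\delta_{j_li_1}. \tag{2.1}$$
Put $\mathbb E=\mathrm{id}\otimes\tau$. The matrix-valued cumulants of $y=\sum c_\alpha\otimes y_\alpha$ are
$$\kappa_l^{\mathbb E}(yb_1,\dots,yb_{l-1},y)=\sum c_{\alpha_1}b_1c_{\alpha_2}\cdots b_{l-1}c_{\alpha_l}\,\kappa_l(y_{\alpha_1},\dots,y_{\alpha_l}). \tag{2.2}$$
The transforms $\mathcal R_y(b)=\sum_l\kappa_l^{\mathbb E}(yb,\dots,yb,y)$ and $\mathcal G_y(b)=\mathbb E(b-y)^{-1}$ satisfy
$$\mathcal G_y(b)^{-1}+\mathcal R_y(\mathcal G_y(b))=b \tag{2.3}$$
when $\|b^{-1}\|$ is small, and $\mathcal G_y(b)$ is the only small solution. We write $G_\nu$ for the Cauchy transform of a measure $\nu$, $F_\nu=1/G_\nu$, and $D_c\nu$ for its dilation by $c$.

### 2.3. Traces and determinants

On square matrices over $\mathcal A_0$, let $\mathbf{Tr}=m^{-1}\operatorname{Tr}\otimes\tau$. The identity of $M_r\otimes\mathcal A$ then has trace $r$. The norm $\|\cdot\|_2$ and von Neumann dimensions refer to this trace.

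For invertible $T$, put $\operatorname{Ld}T=\mathbf{Tr}\log|T|$. This logarithmic determinant is additive on products [FK]. It obeys the Schur complement formula, and $\operatorname{Ld}(1-PQ)=\operatorname{Ld}(1-QP)$. If the spectrum of $T$ lies in the open right half-plane, then $\operatorname{Ld}T=\operatorname{Re}\mathbf{Tr}\log T$ and $|\operatorname{Im}\mathbf{Tr}\log T|\le\frac\pi2\mathbf{Tr}\,1$.

## 3. The distribution for a general map

Let $W_g$, $g\in\mathbb Z_m^2$, be the Weyl operators acting on the second factor of $\mathbb C^n\otimes\mathbb C^m$, with $W_0=1$. We identify $b\in M_n$ with $b\otimes I_m$. Then
$$\sum_gW_gHW_g^*=m\operatorname{Tr}_mH,\qquad H\in M_n\otimes M_m. \tag{3.1}$$
Put $K=C/m$ and $K_g=W_gKW_g^*$. For $w\in M_n\otimes M_m$ with $\operatorname{Im}w>0$, define
$$h(w)=\Big(\int(w-tK)^{-1}d\mu(t)\Big)^{-1}-w.$$

**Theorem 3.1.** *For every $\varphi$ and $\mu$, the following hold.*

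1. *The $M_n$-valued $R$-transform of $x^\varphi$ is $\mathcal R(b)=m\sum_{l\ge1}\kappa_l\operatorname{Tr}_m[K(bK)^{l-1}]$.*
2. *The measure $\mu^\varphi$ is the law of $Y=\sum_gK_g\otimes x_g$, where the $x_g$ are free with law $\mu$.*
3. *For $z\in\mathbb C^+$, the map $w\mapsto z+m\operatorname{Tr}_mh(w)-h(w)$ has a unique fixed point $w(z)$ in $\{\operatorname{Im}w>0\}$. All its orbits converge to $w(z)$, and*
$$G_{\mu^\varphi}(z)=\operatorname{tr}\big(z+m\operatorname{Tr}_mh(w(z))\big)^{-1}.$$

*Proof.* By (2.1) and (2.2), the $l$-th cumulant of $x^\varphi$ at $b_1,\dots,b_{l-1}\in M_n$ is
$$m\kappa_l\operatorname{Tr}_m[Kb_1K\cdots b_{l-1}K].$$
This gives (1). The $M_{nm}$-valued cumulant of $Y$ at the same arguments is $\kappa_l\sum_gW_gKb_1K\cdots b_{l-1}KW_g^*$, which is the same matrix by (3.1). The moment–cumulant formula now gives $\mathbb EY^l=\mathbb E(x^\varphi)^l\otimes I_m$. This proves (2).

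For (3) we use the fixed point method of [ABFN, BMS]. Taking a Schur complement along $L^2(\mu)=\mathbb C1\oplus1^\perp$ gives
$$h(w)=-\kappa_1K-\int K(w-tK)^{-1}K\,d\beta(t)$$
for a finite positive measure $\beta$. Hence $\operatorname{Im}h\ge0$, and $h$ is bounded on each set $\{\operatorname{Im}w\ge\varepsilon\}$.

By (3.1), our map equals $z+\sum_{g\ne0}W_gh(w)W_g^*$, so its values have imaginary part at least $\operatorname{Im}z$. For every large $c$, it sends $\{\operatorname{Im}w>\frac12\operatorname{Im}z,\ \|w\|<c\}$ into a compact subset of this domain. The Earle–Hamilton theorem gives a unique attracting fixed point, which is holomorphic in $z$ by Vitali's theorem.

Put $G=(z+m\operatorname{Tr}_mh(w))^{-1}$. The fixed point equation says that $G\otimes I_m=\mathcal G_{K\otimes x}(w)$. For large $\operatorname{Im}z$ we have $w=z+O(1)$, so (2.3) gives $-h(w)=\mathcal R_{K\otimes x}(G\otimes I_m)$. Applying $m\operatorname{Tr}_m$ yields $z-G^{-1}=\mathcal R(G)$. Thus $G=\mathcal G_{x^\varphi}(z)$, first for large $\operatorname{Im}z$ and then on all of $\mathbb C^+$. ∎

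## 4. The exact range of the free convolution formula

**Theorem 4.1.** *Formula (1.1) holds for a pair $(\mu,\varphi)$ if and only if $\kappa_l\operatorname{Tr}_mC^l$ is scalar for every $l\ge1$.*

*Proof.* Formula (1.1) reads $R_{\mu^\varphi}(s)=\operatorname{tr}\mathcal R(sI)$. The stated condition says that $\mathcal R(sI)$ is scalar for small $s$. If it holds, then (2.3) at $b=zI$ has a small scalar solution, and (1.1) follows from uniqueness.

Conversely, assume (1.1). For small $b>0$ in $M_n$ and real $z$, put
$$\Phi_z(b)=z\operatorname{tr}b-\operatorname{tr}\log b-\frac mn\sum_{l\ge1}\frac{\kappa_l}l\operatorname{Tr}(bK)^l.$$
Its gradient with respect to $\operatorname{tr}$ is $z-b^{-1}-\mathcal R(b)$. On $\{0<b<\varepsilon\}$, the Hessian of $-\operatorname{tr}\log b$ is at least $\varepsilon^{-2}$, while that of the series is bounded. So $\Phi_z$ is strictly convex there, for some $\varepsilon$ independent of $z$.

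For large $z$, the unique minimizer is therefore $G(z)=\mathcal G_{x^\varphi}(z)$. By (1.1), $g(z)=\operatorname{tr}G(z)$ is a critical point of $s\mapsto\Phi_z(sI)$. Consequently
$$\frac d{dz}\big[\Phi_z(g(z)I)-\Phi_z(G(z))\big]=g(z)-\operatorname{tr}G(z)=0.$$
The bracket tends to $0$ as $z\to\infty$, because $zG(z)\to I$. So it vanishes, and strict convexity forces $G(z)=g(z)I$. Then $\mathcal R(gI)=(z-1/g)I$ is scalar for all small $g>0$. ∎

For semicircular $\mu$, this criterion is essentially contained in [NSS].

**Corollary 4.2.** *The following are equivalent:*

1. *$\varphi$ satisfies (UC);*
2. *(1.1) holds for every $\mu$;*
3. *$(\mu\boxplus\nu)^\varphi=\mu^\varphi\boxplus\nu^\varphi$ for all $\mu,\nu$;*
4. *(1.1) holds for one free Poisson law $\pi_c$, $c>0$.*

*Proof.* Condition (UC) says that all $\operatorname{Tr}_mC^l$ are scalar, and all cumulants of $\pi_c$ equal $c$. Hence (4)⇒(1)⇒(2). Also (2)⇒(3), since (1.1) is linear in $R_\mu$.

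By Theorem 3.1, the $l$-th moment of $\pi_c^\varphi$ is a polynomial in $c$ of the form $c\frac mn\operatorname{Tr}K^l+O(c^2)$. The same is then true of its $l$-th free cumulant. Under (3) this cumulant is additive in $c$, so it equals its linear term. This is (4). ∎

In particular, without (UC) no other choice of dilations and exponents gives a free convolution formula valid for all $\mu$.

## 5. Pairs of free unitaries

Let $r\ge1$, and let $u_j\in M_r\otimes\mathcal A_j$, $j=1,2$, be unitaries. They are free over $M_r$. Put
$$u=\begin{pmatrix}0&u_2\\u_1&0\end{pmatrix},\qquad U=\lambda u,\qquad|\lambda|<1.$$
The words *diagonal* and *off-diagonal* refer to this block structure. Consider the graphs
$$\Gamma_1(t)=\{(\zeta,u_1(t)\zeta)\}\subset\mathbb C^{2r},\qquad\Gamma_2=\{(u_2\zeta,\zeta)\}\subset\mathbb C^{2r}\otimes\mathbb C^m.$$

**Definition 5.1.** For a subspace $L\subset\mathbb C^{2r}$, let
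$$\chi(L)=\int\dim(L\cap\Gamma_1(t))\,d\mu(t)+\frac1m\dim\big((L\otimes\mathbb C^m)\cap\Gamma_2\big)-\dim L.$$
Let $\chi^*$ be the maximum of $\chi$ over $0\ne L\ne\mathbb C^{2r}$. The pair is *stable* if $\chi^*<0$.

The maximum exists because $\chi$ is upper semicontinuous on each Grassmannian, by Fatou's lemma. Note that $\chi(0)=\chi(\mathbb C^{2r})=0$.

### 5.1. Subordination

**Lemma 5.2.** *The matrix $a=1-(\mathbb E(1-U)^{-1})^{-1}$ is off-diagonal, and $\|a\|\le|\lambda|$. With $Q=(1-aU)^{-1}$ and $k=(U-a)Q$, we have $\mathbb Ek=0$ and*
$$\mathbf{Tr}\log(1-U)=\mathbf{Tr}\log(1-aU)-\operatorname{Tr}\log(1+a). \tag{5.1}$$

*Proof.* Since $\operatorname{Re}\mathbb E(1-U)^{-1}>1/2$, the matrix $a$ is a strict contraction. It is holomorphic in $\lambda$ and vanishes at $0$, so the Schwarz lemma gives $\|a\|\le|\lambda|$.

For small $\lambda$, the implicit function theorem gives a small off-diagonal $b$ with $\mathbb E(U-b)(1-bU)^{-1}=0$. Form $Q$ and $k$ with $b$ in place of $a$. Then $Q$ is diagonal, $k$ is off-diagonal, and their $j$-th block columns have entries in $M_r\otimes\mathcal A_j$. Freeness gives $\mathbb Ek^l=\mathbb E[Qk^l]=0$ for $l\ge1$. Moreover,
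$$(1+b)(1-U)=(1-k)(1-bU),\qquad1+bk=(1-b^2)Q.$$
Hence $\mathbb E(1-U)^{-1}=\mathbb E[Q](1+b)=(1-b)^{-1}$, so $a=b$. The first identity also gives (5.1), since $\mathbf{Tr}\log(1-k)=0$. All assertions extend analytically to $|\lambda|<1$. ∎

From now on $0<\lambda<1$. Put
$$v=1-aa^*,\quad\tilde v=1-a^*a,\quad\gamma=(1-a^2)^{-1},\quad\tilde k=(1-Ua)^{-1}(U-a).$$
Direct multiplication gives
$$Q=\gamma(1+ak),\qquad UQ=\gamma(k+a)=(\tilde k+a)\gamma,\qquad\tilde k=\gamma k\gamma^{-1}. \tag{5.2}$$
We also have $k+a=(1+ka)U$. Multiplying by the adjoint and taking expectations yields $\mathbb E[k(1-\lambda^2aa^*)k^*]=\lambda^2-aa^*$. The identity $\tilde k+a=U(1+a\tilde k)$ is treated in the same way. Therefore
$$\mathbb E[kvk^*]\le\lambda^2v,\qquad\mathbb E[\tilde k^*\tilde v\tilde k]\le\lambda^2\tilde v. \tag{5.3}$$

### 5.2. Two determinant inequalities

Let $\iota_1,\iota_2$ be the block columns of $1+U$. For $F>0$ in $M_{2r}$, put
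$$\Psi(F)=\operatorname{Ld}(\iota_1^*F\iota_1)+\operatorname{Ld}(\iota_2^*F\iota_2)-\log\det F,\qquad\operatorname{cond}F=\|F\|\|F^{-1}\|.$$
We evaluate $\Psi$ at the inverse of
$$S=(1-a)^{-1}v(1-a^*)^{-1}=\operatorname{Re}\big[(1+a)(1-a)^{-1}\big].$$

**Lemma 5.3.** *We have $\Psi(S^{-1})\le2\operatorname{Ld}(1-U)+2r$.*

*Proof.* Since $(1-a)(1+U)=(1+k)(1-aU)$, the diagonal part of $(1+U)^*S^{-1}(1+U)$ is
$$(1-aU)^*(v^{-1}+k^*v^{-1}k)(1-aU).$$
Also $\log\det S=\log\det v-2\log|\det(1+a)|$, because $1-a$ and $1+a$ are unitarily conjugate. By (5.1),
$$\Psi(S^{-1})=2\operatorname{Ld}(1-U)+\operatorname{Ld}(1+v^{1/2}k^*v^{-1}kv^{1/2}).$$
The last term is at most $\mathbf{Tr}(v^{-1}kvk^*)\le2r$, by (5.3). ∎

**Lemma 5.4.** *Fix a pair $u^0$ with maximum $\chi^*$, and let $\varepsilon>0$. There is a constant $c$ such that, for all $U$ close enough to $u^0$ in norm and all $F>0$,*
$$\Psi(F)\ge-(\chi^*+\varepsilon)\log\operatorname{cond}F-c.$$

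*Proof.* Write $F=\sum f_je_je_j^*$ with $f_1\le\dots\le f_{2r}$. By compactness, we may assume that the orthonormal basis $(e_j)$ is close to a fixed one $(e_j^0)$. Let $L_j=\operatorname{span}(e_1^0,\dots,e_j^0)$.

Write the $2r\times r$ matrix $\iota_1^0(t)$ in the basis $(e_j^0)$. Choose a set $I(t)$ of $r$ independent rows greedily, starting from the bottom. Then $|I(t)\cap[1,j]|=\dim(L_j\cap\Gamma_1(t))$. Outside a set of $t$ of measure less than $\varepsilon/r$, the corresponding minor is bounded away from zero. This persists for nearby $U$ and $(e_j)$.

For these $t$, the Cauchy–Binet formula gives
$$\log\det(\iota_1(t)^*F\iota_1(t))\ge\sum_{i\in I(t)}\log f_i-c
=r\log f_{2r}-\sum_{j<2r}\dim(L_j\cap\Gamma_1(t))\log\frac{f_{j+1}}{f_j}-c.$$
For the remaining $t$, the determinant is at least $f_1^r$, so we lose at most $r\log\operatorname{cond}F$. The same argument applies to $\iota_2$ and $F\otimes I_m$, with no exceptional set. Adding the terms, we obtain
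$$\Psi(F)\ge-\sum_{j<2r}\chi(L_j)\log\frac{f_{j+1}}{f_j}-\varepsilon\log\operatorname{cond}F-c.\qquad∎$$

**Proposition 5.5.** *The von Neumann dimension of $\ker(1-u)$ equals $\max_L\chi(L)$.*

*Proof.* Call this dimension $\delta$. The kernel is the intersection of the two graphs in $L^2(\mathcal A)^{2r}$. Intersecting both graphs with $L\otimes L^2(\mathcal A)$ and counting dimensions gives $\delta\ge\chi(L)$.

For the converse, the spectral theorem gives $\operatorname{Ld}(1-U)\le\delta\log(1-\lambda)+2r\log2$. Since $\|a\|\le\lambda$, we have $\operatorname{cond}S\le4(1-\lambda)^{-2}$. Combine Lemmas 5.3 and 5.4 and let $\lambda\to1$. This gives $\delta\le\max(\chi^*,0)+\varepsilon$. ∎

### 5.3. Regularity near a stable pair

Now let $u_1,u_2$ depend real analytically, in norm, on a real parameter $z$. Write $u'=iuH$, where $H=H^*$, and define
$$f_\lambda(z)=\tfrac12\mathbf{Tr}H-\operatorname{Im}\partial_z\mathbf{Tr}\log(1-U). \tag{5.4}$$

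**Proposition 5.6.** *Suppose that the pair is stable at $z_0$. Along a sequence $\lambda\to1$, the functions $f_\lambda$ converge uniformly near $z_0$ to a function $f$. The function $f^3$ is Lipschitz, and $f$ is real analytic where it is nonzero.*

*Proof.* All implicit constants are uniform for $z$ near $z_0$ and $\lambda$ near $1$.

*Step 1: a priori bounds.* Since $\operatorname{Ld}(1-U)\le2r\log2$, Lemmas 5.3 and 5.4 show that $\operatorname{cond}S\lesssim1$. Put $\rho=\|S\|$.

The matrix $v=(1-a)S(1-a)^*$ is diagonal, and the diagonal blocks of $(1-a)(1-a)^*$ lie between $1$ and $2$. Hence $v\asymp\rho I$, and then $(1-a)(1-a)^*\gtrsim I$. The matrices $v$ and $\tilde v$ have the same spectrum. Using (5.2) and (5.3), we obtain
$$v,\tilde v\asymp\rho I,\qquad1-\lambda\lesssim\rho\lesssim1,\qquad\|\gamma\|+\|k\|_2+\|Q\|_2\lesssim1. \tag{5.5}$$

*Step 2: a formula for $f_\lambda$.* Differentiate (5.1) in $z$. The terms containing $a'$ cancel, because $\mathbb E[UQ]=\gamma a$ and $\partial_z\operatorname{Tr}\log(1+a)=-\operatorname{Tr}(\gamma aa')$. What remains is $-i\mathbf{Tr}[(Q-1)H]$. Thus
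$$f_\lambda=\mathbf{Tr}\big[(\operatorname{Re}Q-\tfrac12)H\big]=\tfrac12\mathbf{Tr}\big[Q(1-\lambda^2aa^*)Q^*H\big]. \tag{5.6}$$
Since $Q'=Q(a'U+aU')Q$, the bounds (5.5) give
$$|f_\lambda|\lesssim\rho,\qquad|f_\lambda'|\lesssim1+\|a'\|. \tag{5.7}$$

*Step 3: the linearized equation.* By (5.2), the derivative of $\mathbb Ek$ with respect to $a$, in an off-diagonal direction $X$, is $-(X-\mathbb E[kX\tilde k])\gamma$. We claim that
$$\|X-\mathbb E[kX\tilde k]\|\gtrsim\rho^2\|X\|. \tag{5.8}$$
Write $X=\gamma^{-1}Z\tilde v$, with $Z$ off-diagonal and $\|Z\|=1$. Put
$$B=Z\tilde v-\mathbb E[\tilde kZ\tilde v\tilde k],\qquad\|B\|=\delta\rho.$$
The claim is that $\delta\gtrsim\rho^2$.

Let $D=\tilde kZ-Z\tilde k^*$. Expanding the square and using (5.3) twice gives
$$\mathbf{Tr}[\tilde vD\tilde vD^*]+2(1-\lambda^2)\operatorname{Tr}[\tilde vZ\tilde vZ^*]\le2\operatorname{Re}\operatorname{Tr}[\tilde vBZ^*].$$
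So $\|D\|_2^2+(1-\lambda)\lesssim\delta$. Next,
$$(1-Ua)D(1-a^*U^*)=(U-a)Z(1-a^*U^*)-(1-Ua)Z(U^*-a^*).$$
Replace $U$ by $u$ on the right-hand side, at a cost $O(1-\lambda)$, and multiply by $u$ from the right. Introduce the diagonal matrix $\Xi_0=aZ-Za^*$ and the off-diagonal matrix $\Xi_1=Z-aZa^*$. The result is
$$\|\Lambda(\Xi)\|_2\lesssim\sqrt\delta,\qquad\text{where }\ \Xi=\Xi_0+\Xi_1,\quad\Lambda(\Xi)=u\Xi_1u+u\Xi_0-\Xi_0u-\Xi_1.$$

We show that, at $z_0$, the kernel of the linear map $\Lambda$ on $M_{2r}$ consists of the scalars. If $\Lambda(\Xi)=0$, then $\Xi(1+u)=(1+u)(\Xi_0+\Xi_1u)$. The last factor is diagonal, so $\Xi$ preserves $\Gamma_2$ and almost every $\Gamma_1(t)$. If $\Xi$ is not scalar, subtract an eigenvalue, so that its kernel and range are nonzero proper subspaces. Rank–nullity on each graph gives $\chi(\ker\Xi)+\chi(\operatorname{ran}\Xi)\ge0$. This contradicts stability.

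Thus $\Lambda$ is bounded below on $M_{2r}/\mathbb CI$, uniformly near $z_0$. It follows that
$$\rho\lesssim1-\|a\|^2\le\|\Xi_1\|\lesssim\sqrt\delta,$$
which proves (5.8).

*Step 4: the Lipschitz bound.* Differentiating $\mathbb Ek=0$ in $z$ gives
$$a'-\mathbb E[ka'\tilde k]=\mathbb E[(1+ka)U'Q]\gamma^{-1}.$$
The right-hand side is bounded by (5.5), so $\|a'\|\lesssim\rho^{-2}$. By (5.7), both $f_\lambda$ and $(f_\lambda^3)'$ are uniformly bounded. The Arzelà–Ascoli theorem gives the limit $f$, with $f^3$ Lipschitz.

*Step 5: analyticity.* Suppose $f(z_1)\ne0$. By (5.7), $\rho$ stays bounded below at $z_1$ along our sequence $\lambda_j$. A subsequence of $a(z_1,\lambda_j)$ therefore converges to a strict contraction. This limit solves $\mathbb Ek=0$ at $(z_1,1)$, with invertible Jacobian by (5.8).

The implicit function theorem gives a real analytic solution on a rectangle around $(z_1,1)$. It agrees with $a$ near $(z_1,\lambda_j)$ for large $j$, and hence on the whole part $\lambda<1$ of the rectangle. Formula (5.6) shows that $f$ is analytic near $z_1$. ∎

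## 6. Atoms and density of the modified distribution

Call $\varphi$ *irreducible* if no nonzero proper subspace of $\mathbb C^n$ is invariant under all $\varphi(X)$. Every $\varphi$ is an orthogonal direct sum of irreducible maps, and $\mu^\varphi$ is the average of the corresponding measures, weighted by dimension. Call an irreducible map *trivial* if it is zero or unitarily equivalent to $X\mapsto cX$. A trivial map only dilates $\mu$.

Let $\mathcal V\subset M_{n\times m}\cong\mathbb C^n\otimes\mathbb C^m$ be the range of $C$, and let $q=\dim\mathcal V$. For any basis $V_1,\dots,V_q$ of $\mathcal V$, we have
$$\varphi(X)=V(J\otimes X)V^*,\qquad V=(V_1,\dots,V_q):\mathbb C^q\otimes\mathbb C^m\to\mathbb C^n,$$
with $J\in M_q$ Hermitian and invertible. After removing a zero summand of $\varphi$, the map $V$ is onto. We assume this from now on.

### 6.1. Atoms

**Theorem 6.1.** *For real $t,z$, let $\Gamma(t)=\{(\xi,tJ\xi):\xi\in\mathbb C^q\}$ and $\Delta(z)=\{(V^*\psi,\xi'):V\xi'=z\psi\}\subset\mathbb C^{2q}\otimes\mathbb C^m$. Then*
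$$\mu^\varphi(\{z\})=\frac1n\max_{L\subset\mathbb C^{2q}}\Big[m\int\dim(L\cap\Gamma(t))\,d\mu(t)+\dim\big((L\otimes\mathbb C^m)\cap\Delta(z)\big)-m\dim L\Big].$$

*Proof.* The change of coordinates
$$(\xi,\xi')\mapsto(\xi'-i\xi,\ \xi'+i\xi) \tag{6.1}$$
takes $\Gamma(t)$ and $\Delta(z)$ to the graphs $\Gamma_1(t)$ and $\Gamma_2$ of the unitaries
$$u_1(t)=(tJ+i)(tJ-i)^{-1},\qquad u_2=1-2iV^*(z+iVV^*)^{-1}V.$$
The map $\psi\mapsto(V^*\psi,(J\otimes x)V^*\psi)$ identifies $\ker(z-x^\varphi)$ with the intersection of the two graphs. This kernel has dimension $\frac nm\mu^\varphi(\{z\})$, so Proposition 5.5 applies. ∎

### 6.2. Reduction to a stable pair

Let $\varphi$ be irreducible and nontrivial. The preceding pair can fail to be stable for every $z$, so we first reduce it. Set
$$\mathcal I=\{T\in\mathcal V:\ T'^*T\in\mathbb CI_m\text{ for all }T'\in\mathcal V\},\qquad p=\dim\mathcal I,\qquad r=q-p.$$
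Choose the basis $(V_s)$ orthonormal for $\operatorname{tr}(T'^*T)$, with its first $p$ elements spanning $\mathcal I$. Then, up to a unitary on $\mathbb C^n$,
$$V=I_{pm}\oplus V',\qquad J=\begin{pmatrix}A&B^*\\B&J'\end{pmatrix}.$$
Put $M=V^*V$ and $M'=V'^*V'$. No eigenvector of $J$ lies in $\mathbb C^p$, since it would give a trivial summand of $\varphi$. In particular, $r\ge1$.

Let $\Pi:\mathbb C^q\to\mathbb C^r$ be the coordinate projection. For $\operatorname{Im}z\ge0$ and $z\ne0$, define
$$T_1=(zI_p\oplus iI_r)-J\otimes x,\qquad T_2=z+iV'V'^*,$$
$$u_1=1-2i\Pi T_1^{-1}\Pi^*,\qquad u_2=1-2iV'^*T_2^{-1}V'. \tag{6.2}$$
The inverses exist. Indeed, taking imaginary parts shows that a null vector of $T_1(t)$ would lie in $\mathbb C^p$, and it would then be an eigenvector of $J$. Since $\mu$ has compact support, $u_1$ and $u_2$ are analytic in norm near every such $z$.

For real $z\ne0$, both are unitary. In the coordinates (6.1), their graphs are
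$$\Gamma_1(t)=\{(\xi,\xi'):tJ(\psi\oplus\xi)=z\psi\oplus\xi'\text{ for some }\psi\in\mathbb C^p\},\qquad\Gamma_2=\{(\xi,\xi'):z\xi=M'\xi'\}.$$
The vector $\psi$ is determined by $(\xi,\xi')$.

**Lemma 6.2.** *Suppose that $\mu$ has infinite support. The pair (6.2) is stable for all but finitely many real $z\ne0$. Every exception is the product of an atom of $\mu$ and an eigenvalue of $\varphi(I)$.*

*Proof.* Fix $z\ne0$ and $0\ne L\ne\mathbb C^{2r}$. Put $N=M(J\otimes I_m)$ and
$$\mathcal Y=\{z\xi-M'\xi':(\xi,\xi')\in L\otimes\mathbb C^m\}\subset\mathbb C^r\otimes\mathbb C^m\subset\mathbb C^q\otimes\mathbb C^m.$$
Let $L_t\subset\mathbb C^q$ consist of the vectors $\psi\oplus\xi$ corresponding to $L\cap\Gamma_1(t)$. Then
$$m\chi(L)=m\int\dim L_t\,d\mu(t)-\dim\mathcal Y,\qquad(z-tN)(L_t\otimes\mathbb C^m)\subset\mathcal Y. \tag{6.3}$$
Call $t$ *full* if $z-tN$ is invertible and this inclusion is an equality. We show that at most $3qm$ values are full. Suppose there are more.

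First, $\mathcal Y\ne0$. Otherwise every $(\xi,\xi')\in L$ satisfies $M'(\xi'\otimes e)=z\xi\otimes e$ for all $e\in\mathbb C^m$. Then $0\oplus\xi'$ represents an element of $\mathcal I$, so $\xi'=\xi=0$, and $L=0$.

For full $t$, the space $\mathcal Y_t=(z-tN)^{-1}\mathcal Y$ is invariant under every $b\in I_q\otimes M_m$. Hence $(z-tN)\,b\,\operatorname{adj}(z-tN)$ preserves $\mathcal Y$. This is a polynomial condition of degree at most $qm$ in $t$, so it also holds at $t=0$. Thus $b\mathcal Y\subset\mathcal Y$, and consequently
$$[b,N]\,\mathcal Y_t\subset\mathcal Y\qquad\text{for all full }t\ne0. \tag{6.4}$$

By Lagrange interpolation, the resolvents at the nonzero full points span the algebra $\mathbb C[N]$. So the sum $\mathcal Y'$ of the corresponding spaces $\mathcal Y_t$ is invariant under both $N$ and $M_m$. Write $\mathcal Y'=L'\otimes\mathbb C^m$.

The space $V(JL'\otimes\mathbb C^m)$ is invariant under all $\varphi(X)$. It is nonzero, because the $V_s$ are linearly independent. By irreducibility it equals $\mathbb C^n$, so $\mathcal Y'\supset N\mathcal Y'=\operatorname{ran}V^*$. Then $V$ vanishes on $L'^\perp\otimes\mathbb C^m$, and linear independence gives $L'=\mathbb C^q$.

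Now (6.4) says that $\operatorname{ran}[b,M]\subset\mathcal Y$ for all $b$. Taking adjoints, every $[b,M]$ vanishes on $\mathcal Y^\perp$, which has the form $L''\otimes\mathbb C^m$. For $\eta\in L''$, the matrices $V_s^*\sum_j\eta_jV_j$ therefore commute with $M_m$. Hence $L''\subset\mathbb C^p$, and $\mathcal Y=\mathbb C^r\otimes\mathbb C^m$.

It follows that $\Gamma_1(t)\subset L$ for all full $t$. If $(\alpha,\beta)\perp L$, then
$$\alpha^*+\beta^*\big(tJ'+t^2B(z-tA)^{-1}B^*\big)=0$$
at all full $t$ where $z-tA$ is invertible. After clearing denominators this has degree at most $p+1$, so it holds identically. Its first three Taylor coefficients give $\alpha=0$, $J'\beta=0$ and $B^*\beta=0$. Since $J$ is invertible, $\beta=0$. Thus $L=\mathbb C^{2r}$, a contradiction.

To conclude, put $\nu_z(t)=\dim\ker(z-tN)=\dim\ker(z-t\varphi(I))$. It is nonzero for at most $n$ values of $t$. Since $\mu$ has infinite support,
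$$\delta=1-\sup\{\mu(E):|E|\le3qm+n\}>0.$$
By (6.3), we always have $m\dim L_t\le\dim\mathcal Y+\nu_z(t)$. If $t$ is not full and $\nu_z(t)=0$, we have $m\dim L_t\le\dim\mathcal Y-1$. Therefore
$$m\chi(L)\le-\delta+\int\nu_z\,d\mu.$$
So every exceptional $z$ satisfies $\int\nu_z\,d\mu\ge\delta$, and it has the stated form. There are at most $n/\delta$ such points, because $\sum_{z\ne0}\nu_z(t)\le n$. ∎

### 6.3. The density

**Theorem 6.3.** *Let $\varphi$ be irreducible and nontrivial, and let $\mu$ be any compactly supported probability measure. There is a finite set $\mathcal Z$ such that, on $\mathbb R\setminus\mathcal Z$, the measure $\mu^\varphi$ has a density $f$ with the following properties:*

1. *$f^3$ is locally Lipschitz;*
2. *$f$ is real analytic where it is positive.*

*If $\mu$ has infinite support, one can take*
$$\mathcal Z\subset\{0\}\cup\{ts:\mu(\{t\})>0,\ s\in\operatorname{sp}\varphi(I)\}.$$
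*In particular, one can take $\mathcal Z=\{0\}$ if $\mu$ has no atoms.*

*Proof.* Suppose first that $\mu$ has finite support. Then $h$ is rational. By Theorem 3.1(3) and the Tarski–Seidenberg theorem, the holomorphic function $G_{\mu^\varphi}$ has a semialgebraic graph, so it is algebraic. It therefore continues analytically through all but finitely many real points, which proves the theorem in this case.

Now let $\mu$ have infinite support. For $z\in\mathbb C^+$, put
$$\Theta=J'\otimes x+(B\otimes x)(z-A\otimes x)^{-1}(B^*\otimes x),$$
so that $\operatorname{Im}\Theta\le0$. The Schur complements of $z-A\otimes x$ in $z-x^\varphi$ and in $T_1$ are $z-V'\Theta V'^*$ and $i-\Theta$, respectively. Moreover,
$$u_1=(\Theta+i)(\Theta-i)^{-1},\qquad u_2=(z+iM')^{-1}(z-iM')$$
are contractions, and
$$1-u_2u_1=-2i(z+iM')^{-1}(z-M'\Theta)(\Theta-i)^{-1}.$$
Thus $1-u$ is invertible, and the rules of Section 2.3 give
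$$\frac nm\int\log|z-s|\,d\mu^\varphi(s)=\operatorname{Ld}T_1+\operatorname{Ld}T_2+\operatorname{Ld}(1-u)-r\log2.$$
Differentiating, we get
$$\frac nmG_{\mu^\varphi}(z)=\sum_{j=1}^2\mathbf{Tr}(T_j^{-1}T_j')+\partial_z\mathbf{Tr}\log(1-u). \tag{6.5}$$

The sum in (6.5) continues analytically through $\mathbb R\setminus\{0\}$. There we have $\det u_j=\overline{\det T_j}/\det T_j$, pointwise in $t$ when $j=1$. Hence the imaginary part of the sum is $-\frac12\mathbf{Tr}H$.

The harmonic functions $\operatorname{Im}\mathbf{Tr}\log(1-\lambda u)$ are bounded by $\pi r$ on $\mathbb C^+$. As $\lambda\to1$, they converge pointwise to $\operatorname{Im}\mathbf{Tr}\log(1-u)$, so their boundary values converge weak-$*$. By (5.4), (6.5) and Stieltjes inversion,
$$\frac m{n\pi}f_\lambda\longrightarrow\mu^\varphi$$
as distributions on $\mathbb R\setminus\{0\}$. Lemma 6.2 and Proposition 5.6 complete the proof. ∎

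**Remark 6.4.** The exponent $3$ cannot be lowered. Take $\varphi=\operatorname{Tr}$ on $M_2$, so that $\mu^\varphi=D_{1/2}\mu^{\boxplus4}$. For large $c$, define $\mu$ by
$$F_\mu(w)=w-c-\frac13\int_{1\le|t|\le2}\frac{dt}{w-t}.$$
By [BB], $G_{\mu^{\boxplus4}}(z)=1/F_\mu(w)$, where $w$ is the unique solution in $\mathbb C^+$ of $z=4w-3F_\mu(w)$. Near $w=0$,
$$z=3c-\tfrac7{12}w^3+O(w^5),\qquad F_\mu(w)=-c+\tfrac43w+O(w^3).$$
So $f(s)\asymp|s-3c/2|^{1/3}$ near $3c/2$. This point is not in $\mathcal Z$, since $F_\mu(3c/4)\ne0$.

## 7. Examples: positive maps

Since Theorem 3.1 covers all maps, we can optimize over all positive ones. Let $m\ge2$, and write $\mu^\top$ for the law associated with the transposition. Consider the laws with
$$R_\mu(z)=\kappa_1+\int\frac z{1-tz}\,d\sigma(t), \tag{7.1}$$
where $\sigma$ is a finite positive measure with compact support in $[0,\infty)$. They include the semicircular laws and the compound free Poisson laws with positive jumps.

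**Theorem 7.1.** *If $\mu$ is as in (7.1) and $\varphi:M_m\to M_n$ is unital and positive, then*
$$\operatorname{supp}\mu^\varphi\subset[\min\operatorname{supp}\mu^\top,\ \max\operatorname{supp}\mu].$$

The endpoints are attained by the transposition and the identity. The Fock space estimate below follows Lehner's method [Le]. Variational formulas for the edges of individual models of this kind appear in [PvH, MoS].

*Proof.* We have
$$\operatorname{Tr}_mC=1,\qquad C\ge-1,\qquad\operatorname{Tr}_mC^2\le m.$$
The second relation follows from $1+C=m(m+1)\int\varphi(ee^*)\otimes\bar e\bar e^*\,de$, with $e$ uniform on the unit sphere. For the third, let $(H_j)$ be an orthonormal Hermitian basis of $M_m$. Kadison's inequality gives $\operatorname{Tr}_mC^2=\sum\varphi(H_j)^2\le\varphi(\sum H_j^2)=m$.

For $0\le\theta<1$ and $y\ge-1$,
$$\frac{y^2}{1+\theta y}=\frac1{1-\theta^2}\Big(1-\theta y-\frac{1-y^2}{1+\theta y}\Big)\le\frac1{1-\theta^2}\Big(1-\theta y-\frac{1-y^2}{1+\theta}\Big).$$
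Hence
$$\operatorname{Tr}_m\big[C^2(1+\theta C)^{-1}\big]\le\frac{m-\theta}{1-\theta^2}. \tag{7.2}$$

Realize the $x_g$ of Theorem 3.1 on the full Fock space over $\bigoplus_gL^2(\sigma)$, as $\kappa_1$ plus creation, annihilation and gauge operators [NS, Lecture 13]. Decompose a unit vector $\psi$ according to its first letter, with components $\psi_g(t)$. Then $\sum_g\int\|\psi_g(t)\|^2d\sigma\le1$, and
$$\langle\psi,Y\psi\rangle=\kappa_1+\sum_g\int\big[2\operatorname{Re}\langle\psi_g(t),K_g\psi\rangle+t\langle\psi_g(t),K_g\psi_g(t)\rangle\big]d\sigma(t).$$
Let $s>m^{-1}\max\operatorname{supp}\sigma$. Add $s$, complete the squares, and use (3.1) and (7.2). We obtain
$$Y\ge\kappa_1-s-\int m\operatorname{Tr}_m[K^2(s+tK)^{-1}]\,d\sigma(t)\ge\kappa_1-s-\int\frac{d\sigma^\top(t)}{s+t}, \tag{7.3}$$
where $\sigma^\top=\frac{m+1}{2m}D_{1/m}\sigma+\frac{m-1}{2m}D_{-1/m}\sigma$.

By (1.1), $R_{\mu^\top}$ has the form (7.1) with $\sigma^\top$ in place of $\sigma$. So $F=F_{\mu^\top}$ satisfies
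$$z=\kappa_1+F(z)+\int\frac{d\sigma^\top(t)}{F(z)-t},\qquad z\in\mathbb C^+.$$
On $(-\infty,\min\operatorname{supp}\mu^\top)$, the function $F$ is analytic and negative, with positive derivative. Its image is an open half-line, through which the Cauchy transform of $\sigma^\top$ continues with real values. This half-line is therefore disjoint from $\operatorname{supp}\sigma^\top$. For $z<\min\operatorname{supp}\mu^\top$, we may thus take $s=-F(z)$ in (7.3), and we get $Y\ge z$.

For the upper edge, note that $K^2\le\sum_gK_g^2=m\operatorname{Tr}_mK^2\le1$. The same estimate for $-Y$ gives $Y\le\kappa_1+s+\int(s-t)^{-1}d\sigma(t)$ when $s>\max\operatorname{supp}\sigma$. Take $s=F_\mu(z)$ with $z>\max\operatorname{supp}\mu$. ∎

**Corollary 7.2.** *Let $X_d$ be Wishart matrices with limit $\pi_c$, and let $c_m=2+2\sqrt{1-m^{-2}}$. If $c>c_m$, then for every $n$ and every fixed positive $\varphi:M_m\to M_n$, almost surely $X_d^\varphi\ge0$ for large $d$. If $c<c_m$, this fails for the transposition.*

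*Proof.* The lower edge of $\pi_c^\top$ is positive for $c>c_m$ and negative for $c<c_m$ [BN1; Ne, Section 6]. We may assume that $\varphi$ is unital, after restricting to the range of $\varphi(I)$ and conjugating by $\varphi(I)^{-1/2}$. By strong asymptotic freeness [CM], the smallest eigenvalue of $X_d^\varphi$ converges almost surely to $\min\operatorname{supp}\pi_c^\varphi$. Apply Theorem 7.1. ∎

One might hope that, for every $\mu$, positivity of $\mu$ and $\mu^\top$ implies positivity of $\mu^\varphi$ for all positive $\varphi$. A version of the range criterion [Ho] shows that this is false.

**Proposition 7.3.** *Let $\mu=\alpha\delta_0+(1-\alpha)\delta_1$ with $1/m<\alpha<1$. There are $n$ and a positive map $\varphi:M_m\to M_n$ with $\mu^\varphi((-\infty,0))>0$. For $\alpha=1/10$ and $m\ge11$, the measure $\mu^\top$ is nevertheless supported in $(0,\infty)$.*

*Proof.* Let $\mathcal A_0$ act on $L^2(\mathcal A_0)$, and let $P_0$ be the rank-one projection onto the constants. For an operator $T$ on $\mathbb C^m\otimes L^2(\mathcal A_0)$ and $v,w\in\mathbb C^m$, write $T_{vw}=(v^*\otimes1)T(w\otimes1)$.

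Put $e=1-x$, and fix a unit vector $v$. The operator $e_{vv}$ is invertible, since it is the compression of $e$ by a free projection of smaller trace. Write $b(w)=e_{vv}^{-1}e_{vw}=\sum_jw_jb_j$, so that $b(v)=1$.

Let $\Phi(T)=\sum_jb_j^*Tb_j$. For small $\theta>0$, the series $T=\sum_{l\ge0}\theta^l\Phi^l(P_0)$ converges in trace norm, and $\Phi(T)\le T/\theta$. By Cauchy–Schwarz, $b(w-v)^*Tb(w-v)\le\|w-v\|^2T/\theta$. Hence, if $\|w-v\|\le\sqrt\theta/2$,
$$b(w)^*Tb(w)\ge T/4\ge P_0/4.$$
The left-hand side is the $(w,w)$ entry of the positive operator $e(vv^*\otimes e_{vv}^{-1}Te_{vv}^{-1})e$.

Cover the unit sphere by finitely many such balls and add these operators. We get a positive trace class operator $P=ePe$ with $P_{ww}\ge P_0/4$ for all unit $w$. So $W=P-I_m\otimes P_0/4$ satisfies
$$W_{ww}\ge0\ \text{ for all }w,\qquad\operatorname{Tr}(Wx)=-m(1-\alpha)/4<0.$$
Both inequalities survive compression of the second factor to a sufficiently large subspace of finite dimension $n$.

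For the compressed operator, define $\varphi(E_{ij})=(W_{ji})^\top$. This map is positive. The quadratic form of $x^\varphi$ at the unnormalized maximally entangled vector of that subspace equals $\operatorname{Tr}(Wx)<0$. Since $\tau$ is faithful, $\mu^\varphi$ charges $(-\infty,0)$.

Finally, by [Ne, Section 6], a law on $[0,1]$ with mean $a$ and standard deviation $s$ has $\operatorname{supp}\mu^\top\subset(0,\infty)$ whenever $m(a-2s)>1+2s$. Here $a=0.9$ and $s=0.3$. ∎

We do not determine the full set of laws $\mu$ that remain positive under every positive map.
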